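# Guaranteed Fixed Width Confidence Intervals Via Quasi-Monte Carlo Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized quasi-Monte Carlo (RQMC) rules often approximate an integral, $\mu$, far better than independent sampling does, but their accuracy is hard to certify. This article shows how to obtain from any RQMC sequence, in any dimension, a confidence interval for $\mu$ with prescribed half-width $\varepsilon$ and guaranteed coverage. The only assumption is a bound on the *kurtosis* of the integrand, or else on its range. The algorithm is told nothing about the convergence of the rule. If the RQMC error is $O(n^{-\beta})$, the expected cost is $O(\varepsilon^{-\max(1/\beta,\,4/3)})$ under a kurtosis bound. For bounded integrands and $\beta\ne1$ it is $O(\varepsilon^{-\max(1/\beta,\,1)})$. These rates follow from a non-asymptotic cost bound with an absolute constant. For randomly shifted Sobol' and lattice sequences under a kurtosis bound, we prove a matching lower bound for all algorithms. The main tool is a sampling scheme that turns the cancellation inside an RQMC sum into independent variables with values in $\{-1,0,1\}$.

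## 1 Introduction

Let $X$ be a random $d$-vector with density $\rho$, and let $f(X)$ have variance $\sigma^2$ and mean
$$\mu=\mu(f)=\int_{\mathbb R^d}f(x)\rho(x)\,\mathrm dx.$$
A *fixed width confidence interval* is given by an estimate $\hat\mu$ with
$$\Pr[\,|\hat\mu-\mu|\le\varepsilon\,]\ge1-\alpha. \tag{1}$$
The user chooses the tolerance $\varepsilon$ and the uncertainty $\alpha$. The algorithm decides how many values of $f$ to compute.

Some assumption on $f$ is unavoidable (Bahadur and Savage 1956). Hickernell, Jiang, Liu and Owen (2013) achieved (1) on the cone of integrands whose modified kurtosis is at most a known $\kappa\ge1$,
$$\mathcal C_\kappa=\{f:\ \mathbb E(f(X)-\mu)^4\le\kappa\sigma^4<\infty\}. \tag{2}$$
Their algorithm takes independent and identically distributed (IID) samples, and its cost is of order $\sigma^2/\varepsilon^2$. Kunsch, Novak and Rudolf (2019) improved the dependence on $\alpha$ and proved this order optimal for the worst integrand of a given variance.

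Many integrands are much easier than the worst one. In the experiments of Hickernell et al., a heuristic rule based on scrambled Sobol' points often beat the guaranteed IID rule. They closed by asking for automatic quasi-Monte Carlo algorithms with guarantees. We construct such an algorithm under their assumption (2) alone, and we determine what the guarantee must cost.

We first explain why existing methods do not do this; Owen (2025) gives a survey. The usual RQMC interval comes from a few independent replicates of the rule. Its justifications are asymptotic (Loh 2003; Nakayama and Tuffin 2024), as are those of quantile intervals (Pan 2025). Nor can one feed the replicates to a guaranteed IID algorithm, because (2) does not control their kurtosis. An integrand with values $\pm1$ may cancel exactly on most realizations of the point set and equal $1$ throughout the others.

Finite sample guarantees exist under structural assumptions. These include steady decay of the Walsh or Fourier coefficients (Hickernell and Jiménez Rugama 2016; Jiménez Rugama and Hickernell 2016), a known Sobolev norm (Kunsch and Rudolf 2019), and complete monotonicity (Gnewuch et al. 2024). Unlike (2), they ask for more than a property of the distribution of $f(X)$.

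The closest earlier work is by Jain, Hickernell, Owen and Sorokin (2025). They assume $0\le f\le1$ and apply empirical Bernstein and betting intervals to RQMC replicates. Suppose the rule has variance of order $n^{-\theta}$. They find that the best division of $N$ function values into replicates, which depends on $\theta$, gives width $N^{-\theta/(\theta+1)}$. For every $\theta>1$ this falls short of the RQMC rate $N^{-\theta/2}$ by a power of $N$.

To describe our results, let $e_\ell$ be the mean absolute error of the RQMC rule with $2^\ell$ points, and put
$$N_*=N_*(f,\varepsilon)=\frac1\varepsilon\sum_{\ell:\ e_\ell>\varepsilon}2^\ell e_\ell. \tag{3}$$
If $e_\ell$ is of order $2^{-\beta\ell}$ with $0<\beta<1$, then $N_*$ is of order $\varepsilon^{-1/\beta}$. This is the sample size one would choose if the errors were known.

- For $0\le f\le1$, Theorem 3 puts a guaranteed interval around the ordinary RQMC estimate. At the $95\%$ level, the total cost is at most five times that of the estimate. The expected width is $O(N^{-\theta/2})$ for $\theta<2$ and $O(N^{-1})$ for $\theta>2$.

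- Theorems 4 and 5 show that Algorithm 3 achieves (1) on all of $\mathcal C_\kappa$, at an expected cost of at most
$$C\log(5/\alpha)\Bigl[\kappa+\kappa^{1/3}(\sigma/\varepsilon)^{4/3}+N_*(f,\varepsilon)\Bigr]. \tag{4}$$
The constant $C$ is absolute, so it depends on neither the dimension nor the sequence. The algorithm knows neither $\sigma$ nor the $e_\ell$.

- Theorem 6 shows that every guaranteed algorithm pays the first two terms of (4) on each individual nonconstant integrand in $\mathcal C_{\kappa/2}$, however smooth. Theorem 7 shows that, for randomly shifted Sobol' and lattice sequences, all of (4) is optimal up to an absolute constant.

The method starts many copies of the sequence and abandons most of them early. Each time a copy doubles in length, it survives with a probability equal to the fraction of its error that did not cancel. The survival probabilities telescope, so the signs of the few survivors estimate the integration error.

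Random early termination goes back to Russian roulette (Kahn 1955) and underlies the unbiased estimators of McLeish (2011) and Rhee and Glynn (2015). Those methods give the survivors large weights. Ours needs no weights, so its output stays bounded, as in a Bernoulli factory (Keane and O'Brien 1994). It also resembles the cancellation of signed walkers in fermion Monte Carlo (Arnow et al. 1982).

Section 2 fixes notation and recalls some inequalities. Section 3 presents the algorithms and proves their success and cost. Section 4 proves the lower bounds. Examples and a discussion follow.

## 2 Background on designs and probability

### 2.1 Designs and Their Errors

A *design* is a random sequence $X_0,X_1,\dots$ in which each $X_i$ has density $\rho$. The joint distribution is arbitrary. We suppose that we can generate independent copies of the design and compute any chosen term of a copy. Examples are scrambled Sobol', Faure and Halton sequences, randomly shifted lattice sequences, and IID sequences.

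A *block of level* $\ell\ge0$ is an index set $v=\{j2^\ell,\dots,(j+1)2^\ell-1\}$ with $j\ge0$. For integrable $f$ define
$$e_\ell=e_\ell(f)=\sup_{v\text{ of level }\ell}\ \mathbb E\Bigl|2^{-\ell}\sum_{i\in v}f(X_i)-\mu\Bigr|.$$
The triangle inequality gives $\sigma\ge e_0\ge e_1\ge\cdots$. For scrambled or digitally shifted Sobol' sequences, and for shifted lattice sequences in base 2, all block averages of one level have the same distribution. Then $e_\ell$ is the mean absolute error of the usual $2^\ell$-point rule, which is at most its root mean squared error.

If $e_\ell\le A2^{-\beta\ell}$ for all $\ell$, then summing the geometric series in (3) gives, for $\varepsilon\le A$,
$$N_*\le\begin{cases}(A/\varepsilon)^{1/\beta}/(1-2^{\beta-1}),&0<\beta<1,\\ (A/\varepsilon)\,(1+\log_2(A/\varepsilon)),&\beta=1,\\ (A/\varepsilon)/(1-2^{1-\beta}),&\beta>1.\end{cases} \tag{5}$$

### 2.2 Algorithms and Their Cost

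An algorithm $\mathcal A$ evaluates $f$ at one point after another. Each point, the decision to stop, and the output are measurable functions of the earlier values and of internal randomness. We call $\mathcal A$ *successful* on a class if, for each $f$ in the class, it stops almost surely and satisfies (1). We write $\operatorname{cost}(\mathcal A,f)$ for the expected number of function values it uses. The letters $C,C_1,C_2,\dots$ denote positive absolute constants.

### 2.3 Probability Inequalities

**Theorem 1 (Exponential Inequalities).** *Let $W,W_1,W_2,\dots$ be IID with mean $w$, let $\bar W_m=(W_1+\dots+W_m)/m$, and let $\eta,\lambda>0$.*

*(a) If $|W-w|\le b$ and $\operatorname{Var}(W)\le s^2$, then $\Pr[|\bar W_m-w|\ge\eta]\le2\exp\{-m\eta^2/(2s^2+2b\eta/3)\}$.*

*(b) If $0\le W\le1$, then $\Pr[\bar W_m\ge w+\eta]\le\exp(-2m\eta^2)$.*

*(c) If $W\ge0$, then $\Pr[\bar W_m\le w-\eta]\le\exp\{-m\eta^2/(2\,\mathbb EW^2)\}$.*

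*(d) If $0\le W\le1$, then $\Pr[\,mw\le1.6(m\bar W_m+\lambda)\text{ for all }m\,]\ge1-\exp(-\lambda)$.*

Parts (a) and (b) are the inequalities of Bernstein and Hoeffding (Boucheron et al. 2013, Chap. 2). Part (c) is from Maurer (2003). For (d), convexity gives $\mathbb E\exp(-W)\le1-(1-\mathrm e^{-1})w\le\exp(-w/1.6)$. Thus $\exp(mw/1.6-m\bar W_m)$ is a nonnegative supermartingale starting at 1, and Ville's maximal inequality applies.

**Theorem 2 (Rosenthal's Inequality)** (Hall and Heyde 1980, Theorem 2.12). *Martingale differences $d_1,\dots,d_m$ for a filtration $(\mathcal F_s)$ satisfy*
$$\mathbb E\Bigl|\sum_sd_s\Bigr|^3\le C_1\,\mathbb E\Bigl(\sum_s\mathbb E[d_s^2\mid\mathcal F_{s-1}]\Bigr)^{3/2}+C_1\sum_s\mathbb E|d_s|^3.$$

## 3 Three-stage confidence interval

We begin with the sampling scheme, and use it to build an interval for a fixed budget. We then derive a tail bound from the kurtosis condition and assemble the fixed width algorithm.

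### 3.1 Cancellation Sampling

**Algorithm 1 (One Draw).** The inputs are a level $L\ge0$, a center $c\in\mathbb R$, and a bound $B>0$. Take a fresh copy of the design and an independent index $I$, uniform on $\{0,\dots,2^L-1\}$. For a block $v$ write $S_v=\sum_{i\in v}(f(X_i)-c)$.

1. Evaluate $f(X_I)$. The draw survives level $0$ with probability $\min(1,|f(X_I)-c|/B)$.

2. For $\ell=1,\dots,L$, as long as the draw has survived, let $v$ be the block of level $\ell$ containing $I$, with halves $v'$ and $v''$. Evaluate $f$ on the half not yet seen. The draw survives level $\ell$ with probability
$$\theta_v=\frac{|S_{v'}+S_{v''}|}{|S_{v'}|+|S_{v''}|},\qquad\text{where }0/0=0.$$

Each survival decision uses fresh randomness. If the draw survives level $L$, return the sign $Z$ of $S_{\{0,\dots,2^L-1\}}$. Otherwise return $Z=0$.

Let $T$ be the number of function values used by a draw. Then $1\le T\le2^L$, and $T=2^L$ whenever $Z\ne0$.

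**Lemma 1.** *For every design and every integrable $f$,*
$$|c+B\,\mathbb EZ-\mu|\le\mathbb E(|f(X)-c|-B)_+, \tag{6}$$
$$\mathbb ET\le1+\frac1B\sum_{\ell=0}^{L-1}2^\ell\bigl(e_\ell+|c-\mu|\bigr). \tag{7}$$

*Proof.* Put $n=2^L$ and condition on the design. For a block $v\subseteq\{0,\dots,n-1\}$, let $\pi_v$ be the probability that $I\in v$ and the draw survives the level of $v$. Then
$$\pi_{\{i\}}=\frac{\min(|S_{\{i\}}|,B)}{nB},\qquad\pi_v=\theta_v(\pi_{v'}+\pi_{v''}).$$
The numbers $|S_v|$ obey the same recursion, $|S_v|=\theta_v(|S_{v'}|+|S_{v''}|)$. Hence so do the differences $\Delta_v=|S_v|-nB\pi_v$. Since $\Delta_{\{i\}}=(|f(X_i)-c|-B)_+$ and $0\le\theta_v\le1$, induction gives
$$0\le|S_v|-nB\pi_v\le\sum_{i\in v}(|f(X_i)-c|-B)_+. \tag{8}$$

For the top block $v$, the conditional mean of $Z$ is $\operatorname{sign}(S_v)\pi_v$. By (8), $B$ times this mean differs from $S_v/n$ by at most $n^{-1}\sum_{i<n}(|f(X_i)-c|-B)_+$. Averaging over the design proves (6).

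By (8) again, the conditional probability of surviving level $\ell$ is at most $\sum_v|S_v|/(nB)$, where the sum runs over the $n2^{-\ell}$ blocks of that level. Each of them has $\mathbb E|S_v|\le2^\ell(e_\ell+|c-\mu|)$. So the draw survives level $\ell$ with probability at most $(e_\ell+|c-\mu|)/B$. Surviving a level $\ell<L$ costs $2^\ell$ further function values, and (7) follows. ∎

If $|f-c|\le B$, then $c+BZ$ is exactly unbiased for $\mu$. This holds whatever the quality of the design. A good design makes the draws cheap and makes $Z$ vanish most of the time.

### 3.2 Conservative Intervals for a Fixed Budget

**Algorithm 2 (Fixed Budget).** The inputs are $n=2^L$ and $\alpha\in(0,1)$. Put $R=\max(3,\lceil\log(1/\alpha)\rceil)$.

Compute the ordinary estimate $\hat\mu=n^{-1}\sum_{i<n}f(X_i)$. Then make independent draws with inputs $(L,\hat\mu,1)$, stopping after the first draw that brings their total cost above $Rn$. If $M$ draws were made and $K$ of them were nonzero, return $\hat\mu\pm H$, where
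$$H=1.6\,\frac{K+\log(1/\alpha)}M.$$

**Theorem 3.** *Let $0\le f\le1$. For every design, Algorithm 2 uses at most $(R+2)n$ function values and satisfies*
$$\Pr[\,|\hat\mu-\mu|\le H\,]\ge1-\alpha,\qquad\mathbb EH\le\frac{10}n\Bigl(1+2\sum_{\ell=0}^{L-1}2^\ell e_\ell\Bigr).$$

*Proof.* The draws cost at most $(R+1)n$ in total. This gives the count of function values, and also $K\le R+1$.

Condition on $\hat\mu$. Since $|f-\hat\mu|\le1$, (6) gives $|\mu-\hat\mu|=|\mathbb EZ|\le\mathbb E|Z|$. Theorem 1(d), with $W=|Z|$, holds for all sample sizes at once and hence for $M$. This proves the coverage.

Let $T_1,T_2,\dots$ be the costs of an unending sequence of draws, with mean $\tau$. If $M\le k$, then $T_1+\dots+T_k>Rn$. Since each $T_i\le n$, this forces $\sum_{i\ne j}T_iT_j>R(R-1)n^2$, where $i,j\le k$. Markov's inequality gives
$$\Pr[M\le k]\le k(k-1)x^2,\qquad x=\frac{\tau}{n\sqrt{R(R-1)}}.$$
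With $k_0=\lceil1/x\rceil$ we obtain
$$\mathbb E\frac1M=\sum_{k\ge1}\frac{\Pr[M\le k]}{k(k+1)}\le(k_0-1)x^2+\frac1{k_0}\le2x.$$
Now $H\le1.6(2R+1)/M$, and $3.2(2R+1)\le10\sqrt{R(R-1)}$ for $R\ge3$. So the conditional mean of $H$ is at most $10\tau/n$. Insert (7) and average over $\hat\mu$, using $\mathbb E|\hat\mu-\mu|\le e_L\le e_\ell$. ∎

For $\alpha=0.05$ we have $R=3$, so the budget is $N=5n$. If the RQMC variance is $O(n^{-\theta})$, then $\mathbb EH$ is $O(N^{-\theta/2})$ for $\theta<2$, $O(N^{-1}\log N)$ for $\theta=2$, and $O(N^{-1})$ for $\theta>2$. This improves on $N^{-\theta/(\theta+1)}$ for every $\theta>1$, without knowledge of $\theta$.

### 3.3 Conservative Tail Bounds

For unbounded integrands we must control the right side of (6). It suffices to know numbers $c_0$ and $r\ge0$ with
$$\mathbb E(|f(X)-c_0|-r)_+\le\varepsilon/4. \tag{9}$$
For $0\le f\le1$ one may take $c_0=r=1/2$. On $\mathcal C_\kappa$ we follow Hickernell et al. (2013) and bound the variance from a small IID sample.

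**Lemma 2.** *Let $f\in\mathcal C_\kappa$, $\lambda>0$ and $n_\sigma=\lceil4(\kappa+3)\lambda\rceil$. Let $Y_1,\dots,Y_{2n_\sigma}$ be IID copies of $f(X)$, let $c_0$ be their sample median, and put*
$$\hat\sigma^2=\frac1{n_\sigma}\sum_{i=1}^{n_\sigma}(Y_{2i}-Y_{2i-1})^2,\qquad r=2\hat\sigma+\frac34\Bigl(\frac{\kappa\hat\sigma^4}\varepsilon\Bigr)^{1/3}.$$
*Then (9) holds with probability at least $1-2\exp(-\lambda)$, and*
$$\mathbb E\,\frac{r+|c_0-\mu|}\varepsilon\le5+7\kappa^{1/3}(\sigma/\varepsilon)^{4/3}. \tag{10}$$

*Proof.* The case $\sigma=0$ is trivial. Otherwise $W=(Y_2-Y_1)^2$ has mean $2\sigma^2$, and $\mathbb EW^2\le2(\kappa+3)\sigma^4$. Theorem 1(c) gives $\Pr[\hat\sigma\le\sigma]\le\exp(-\lambda)$.

At least half of the $Y_i$ satisfy $|Y_i-\mu|\ge|c_0-\mu|$. Chebyshev's inequality gives $\Pr[|Y_i-\mu|>2\sigma]\le1/4$. So Theorem 1(b) gives $\Pr[|c_0-\mu|>2\sigma]\le\exp(-n_\sigma/4)\le\exp(-\lambda)$.

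Outside these two events, $|f-c_0|-r\le|f-\mu|-t$ with $t=\frac34(\kappa\sigma^4/\varepsilon)^{1/3}$. For $y\ge0$ we have $(y-t)_+\le27y^4/(256t^3)$. The left side of (9) is therefore at most $27\kappa\sigma^4/(256t^3)=\varepsilon/4$.

The same property of the median gives $|c_0-\mu|\le n_\sigma^{-1}\sum_i|Y_i-\mu|$, so $\mathbb E|c_0-\mu|\le2\sigma$. Jensen's inequality gives $\mathbb E\hat\sigma\le\sqrt2\,\sigma$ and $\mathbb E\hat\sigma^{4/3}\le2^{2/3}\sigma^{4/3}$. Thus the left side of (10) is at most $5\sigma/\varepsilon+2\kappa^{1/3}(\sigma/\varepsilon)^{4/3}$. Finally, $\sigma/\varepsilon\le1+(\sigma/\varepsilon)^{4/3}$. ∎

### 3.4 The Algorithm and Its Success

The first stage supplies (9). The second looks for a level and a center at which draws are cheap. The third applies a two-sample rule, in the manner of Stein (1945), to the draws.

**Algorithm 3 (Three Stage).** The user specifies a design, a tolerance $\varepsilon>0$, an uncertainty $\alpha\in(0,1)$, and either a kurtosis bound $\kappa$ or a pair $(c_0,r)$. Put $\lambda=\log(5/\alpha)$. Every step uses fresh randomness.

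*Stage 1.* If $(c_0,r)$ is not given, compute it as in Lemma 2. Define
$$u(c)=1+\bigl\lfloor(r+|c-c_0|)/\varepsilon\bigr\rfloor.$$

*Stage 2.* Perform rounds $k=0,1,2,\dots$ until a pair $(L,c)$ is selected. In round $k$:

- If $2^k\ge u(c_0)^2$, select $(0,c_0)$.
- Otherwise let $c$ be the average of $f$ over the first $2^k$ points of a copy of the design. Make $u(c)$ draws with inputs $(k,c,\varepsilon u(c))$. Abandon the round as soon as the completed draws have cost more than $12\cdot2^k$ in total. If that never happens, select $(k,c)$.

*Stage 3.* Put $u=u(c)$ and $B=\varepsilon u$. All draws now have inputs $(L,c,B)$. Make $m_1=\lceil\lambda u\rceil$ draws, let $K$ be the number that are nonzero, and put
$$\hat p=2(K+\lambda)/m_1,\qquad m_2=\lceil\lambda(4\hat pu^2+2u)\rceil.$$
Make $m_2$ new draws, with average $\bar Z$, and return $\hat\mu=c+B\bar Z$.

**Theorem 4.** *For every design, Algorithm 3 with input $\kappa$ is successful on $\mathcal C_\kappa$. With input $(c_0,r)$, it is successful on the class of all $f$ satisfying (9).*

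*Proof.* The first rule of Stage 2 ensures that the algorithm stops. By Lemma 2, (9) fails with probability at most $2\exp(-\lambda)$. Condition on an outcome of the first two stages for which it holds. Since $B\ge r+|c-c_0|$, (6) and (9) give
$$|c+B\,\mathbb EZ-\mu|\le\varepsilon/4.$$

Let $p=\Pr[Z\ne0]$. By Theorem 1(d), $\hat p\ge p$ except with probability at most $\exp(-\lambda)$. Condition also on a value $\hat p\ge p$, and apply Theorem 1(a) with $s^2=p$, $b=2$ and $\eta=3/(4u)$. Because
$$\frac{2p+4\eta/3}{\eta^2}=\frac{32pu^2+16u}9\le\frac{m_2}\lambda,$$
we have $B|\bar Z-\mathbb EZ|\le3\varepsilon/4$ except with probability at most $2\exp(-\lambda)$. The failure probabilities sum to $5\exp(-\lambda)=\alpha$. ∎

*Remark 1.* The proof works for any pair $(L,c)$ that Stage 2 might select. No part of $\alpha$ is spent on the search, so no iterated logarithm appears in the cost.

### 3.5 Cost of the Algorithm

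**Theorem 5.** *For every design and every integrable $f$, Algorithm 3 with input $(c_0,r)$ has expected cost at most*
$$C_2\log(5/\alpha)\Bigl[1+\frac{r+|c_0-\mu|}\varepsilon+N_*(f,\varepsilon)\Bigr]. \tag{11}$$
*For $0\le f\le1$ and $c_0=r=1/2$, the bracket is at most $1+1/\varepsilon+N_*$. With input $\kappa$ and $f\in\mathcal C_\kappa$, the expected cost is at most (4).*

*Proof.* Fix $(c_0,r)$ and put $D=(r+|c_0-\mu|)/\varepsilon$. We may assume $N_*<\infty$. Charge to round $k$ its own cost, together with the cost of Stage 3 if the selection occurs in that round.

*The cost of Stage 3.* Given $(L,c)$, let $p=\Pr[Z\ne0]$ and $\tau=\mathbb ET$. Since $\mathbb E\hat p\le2p+2/u$ and $\lambda u\ge1$, we have $\mathbb E(m_1+m_2)\le\lambda u(13+8pu)$. The draws of the second sample are independent of $m_2$. So the expected cost of Stage 3 is at most
$$\lambda u\tau(13+8pu). \tag{12}$$

*The charge to one round.* Suppose round $k$ is reached. If it selects $(0,c_0)$ by the first rule, then $\tau=1$, and (12) is at most $21\lambda u^2\le21\lambda2^k$.

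Otherwise the round itself costs at most $14\cdot2^k$. Condition on its center $c$ and put $\omega=u\tau/2^k$. A nonzero draw costs $2^k$, so $pu\le\omega$. Hence (12) is at most $\lambda2^k\omega(13+8\omega)$. Theorem 1(d), with $W=T/2^k$ and $m=u$, shows that $(k,c)$ is selected with probability at most $\min\{1,\exp(12-\omega/1.6)\}$. The product
$$\omega(13+8\omega)\min\{1,\exp(12-\omega/1.6)\}$$
is largest at $\omega=19.2$, where it is less than $3200$. So in either case the expected charge to round $k$, given that it is reached, is at most $3300\lambda2^k$.

*The number of rounds.* Let $k_*$ be the least $k$ with $2^k\ge1+D+N_*$, and consider a round $k\ge k_*$ in which the first rule does not apply. We have $e_k\le\varepsilon$, since otherwise (3) would give $N_*>2^k$. Thus $\mathbb E|c-\mu|\le\varepsilon$. Also
$$u\le1+D+\frac{|c-\mu|}\varepsilon,\qquad\frac1\varepsilon\sum_{\ell<k}2^\ell e_\ell\le N_*+2^k-1.$$
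By (7) with $B=\varepsilon u$, the expected cost of completing all $u$ draws is
$$\mathbb E(u\tau)\le\mathbb E\Bigl[u+\frac1\varepsilon\sum_{\ell<k}2^\ell(e_\ell+|c-\mu|)\Bigr]\le D+N_*+2\cdot2^k\le3\cdot2^k.$$
By Markov's inequality the round is abandoned with probability at most $1/4$. So round $k_*+i$ is reached with probability at most $4^{-i}$.

The total expected charge is therefore at most
$$3300\lambda\Bigl(\sum_{k<k_*}2^k+\sum_{i\ge0}2^{k_*+i}4^{-i}\Bigr)\le9900\,\lambda2^{k_*}\le19800\,\lambda(1+D+N_*).$$
This proves (11). For input $\kappa$, apply (11) conditionally on Stage 1, average using (10), and add the $2n_\sigma$ function values of Stage 1. ∎

*Remark 2.* For the IID design, $e_\ell\le\sigma2^{-\ell/2}$, and (4) is of order at most $\log(5/\alpha)(\kappa+\sigma^2/\varepsilon^2)$. To insure against a poor design, one may run Algorithm 3 with both that design and the IID design, each at uncertainty $\alpha/2$. Alternate their function evaluations and return the first answer. This procedure is successful, and its cost is of the order of the smaller of the two bounds.

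## 4 Fooling Functions and Lower Bounds

The bounds in this section apply to all algorithms in the sense of Section 2.2, whether or not they sample from a design. The proofs average over random fooling functions, following Bakhvalov (1959). Throughout, $\alpha\le1/8$.

### 4.1 Hidden Spikes

A successful algorithm must rule out a spike on a small set, even when the integrand has none. This is the idea behind the theorem of Bahadur and Savage (1956). The fixed cost $\kappa\log(1/\alpha)$ below was identified by Kunsch et al. (2019).

**Lemma 3.** *Let $\mathcal A$ be successful on a class containing $f$, and let $k\ge2$ be an integer. Suppose that for every $J$ there are $kJ$ disjoint measurable sets with the following property. For any union $U$ of $J$ of them, some $g$ in the class equals $f$ outside $U$ and has $|\mu(g)-\mu(f)|>2\varepsilon$. Then*
$$\operatorname{cost}(\mathcal A,f)\ge\tfrac14(k-1)\log(1/\alpha).$$

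*Proof.* Assume the cost is finite and put $n=\lfloor2\operatorname{cost}(\mathcal A,f)\rfloor$. With probability at least $1/2-\alpha\ge3/8$, the run on $f$ uses at most $n$ points and is accurate to within $\varepsilon$.

Choose $U$ uniformly at random, independently of the run. For large $J$ it misses any $n$ given points with probability at least $\prod_{i<n}(1-J/(kJ-i))$. As $J\to\infty$ this tends to $(1-1/k)^n\ge\exp(-n/(k-1))$.

When $U$ is missed, the run on $g$ is identical to the run on $f$. An answer that is accurate for $f$ is wrong for $g$. Hence $\alpha\ge\frac38\exp(-n/(k-1))$. The claim follows because $3/(8\alpha)\ge\alpha^{-1/2}$. ∎

**Theorem 6.** *(a) Let $\mathcal A$ be successful on $\mathcal C_\kappa$, with $\kappa\ge2$. Then every $f\in\mathcal C_{\kappa/2}$ with $\sigma>0$ satisfies*
$$\operatorname{cost}(\mathcal A,f)\ge C_3^{-1}\log(1/\alpha)\bigl[\kappa+\kappa^{1/3}(\sigma/\varepsilon)^{4/3}\bigr].$$
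*(b) Let $\mathcal A$ be successful on $\{f:0\le f\le1\}$, with $\varepsilon\le1/18$. Then every $f$ in this class satisfies $\operatorname{cost}(\mathcal A,f)\ge\log(1/\alpha)/(108\varepsilon)$.*

*Proof.* We apply Lemma 3 with $k=\lfloor x\rfloor$ for suitable $x\ge2$, and note that $k-1\ge x/3$.

(a) Divide $\mathbb R^d$ into $kJ$ sets of equal probability, so that $U$ has probability $1/k$. Let $g=f+h1_U$.

First take $x=\kappa$. As $h\to\infty$, the modified kurtosis of $g$ tends to that of $1_U$, which is $k-2+1/(k-1)<\kappa$. So the lemma applies with $h$ large.

Next take $x=[(1-2^{-1/4})\kappa^{1/4}\sigma/(3\varepsilon)]^{4/3}$, if this exceeds $\kappa$. Let $h=\pm3\varepsilon k$, with the sign that makes the covariance of $f$ and $h1_U$ nonnegative. Then $\sigma(g)\ge\sigma$ and $|\mu(g)-\mu(f)|=3\varepsilon$. The fourth central moment of $1_U$ is at most $1/k$, so
$$\|g-\mu(g)\|_4\le(\kappa/2)^{1/4}\sigma+3\varepsilon k^{3/4}\le\kappa^{1/4}\sigma\le\kappa^{1/4}\sigma(g).$$
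Thus $g\in\mathcal C_\kappa$, and the lemma applies again. The larger of the two values of $x$ gives (a).

(b) Take $x=1/(9\varepsilon)$ and divide $\mathbb R^d$ into $2kJ$ sets of equal probability. By symmetry we may suppose that $f$ has average at most $1/2$ on each of $kJ$ of them. Setting $g=1$ on $J$ of these raises the integral by at least $1/(4k)>2\varepsilon$. ∎

### 4.2 Hidden Shifts

The quantity $N_*$ involves the errors at all earlier sample sizes. It can be much larger than the first $2^\ell$ with $e_\ell\le\varepsilon$, for instance when the errors drop abruptly. We show that this price must be paid.

Let $\rho$ be uniform on $[0,1)^d$, and let $\oplus$ be addition modulo 1 or digitwise addition modulo 2. Let $z_0,z_1,\dots$ be distinct points with dyadic rational coordinates. Suppose each $G_\ell=\{z_i:i<2^\ell\}$ is a group, and each block of level $\ell$ indexes a coset of $G_\ell$. We call $X_i=z_i\oplus X$, with $X$ uniform, a *shift design*. Digitally shifted Sobol' sequences and shifted lattice sequences in base 2 are of this kind.

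A *profile* is a sequence $a$ with $a_0>0$ and $0\le a_{\ell+1}\le a_\ell/\sqrt2$. It describes convergence at least as fast as that of IID sampling. Put
$$\mathcal C_\kappa(a)=\{f\in\mathcal C_\kappa:\ \sigma\le a_0,\ e_\ell(f)\le a_\ell\text{ for all }\ell\}.$$

**Theorem 7.** *Fix a shift design, a profile $a$, $\kappa\ge8$ and $\varepsilon>0$. Every algorithm $\mathcal A$ that is successful on $\mathcal C_\kappa$ satisfies*
$$\sup_{f\in\mathcal C_\kappa(a)}\operatorname{cost}(\mathcal A,f)\ge C_4^{-1}\log(1/\alpha)\Bigl[\kappa+\kappa^{1/3}(a_0/\varepsilon)^{4/3}+\frac1\varepsilon\sum_{\ell:\ a_\ell>\varepsilon}2^\ell a_\ell\Bigr]. \tag{13}$$
*Algorithm 3 attains this bound, up to an absolute constant, for all profiles at once.*

The idea is that, for each $j$, the integrand might be raised by about $a_j$ on a fraction $\varepsilon/a_j$ of the cosets. Noticing this within one coset takes about $2^j$ function values. We prove that the resulting costs for different $j$ add up.

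*Proof.* The last assertion follows from Theorem 5. Write $\bar N$ for the supremum in (13), and assume it is finite.

A function taking the values $a_0$ and $-a_0$ on the two points of each coset of $G_1$ lies in $\mathcal C_\kappa(a)$ and has modified kurtosis 1. Theorem 6(a) therefore accounts for the first two terms.

Let $L$ be the number of levels with $a_\ell\ge12\varepsilon$. At most eight further levels have $a_\ell>\varepsilon$, and $2^\ell a_\ell$ grows by at most a factor $\sqrt2$ per level. If $L=0$, the third term is thus bounded by an absolute constant, and we are done. If $L\ge1$, it suffices to prove
$$\bar N\ge C_5^{-1}\log(1/\alpha)\sum_{j<L}2^ja_j/\varepsilon. \tag{14}$$

*Step 1: Random integrands.* Take the lexicographically least point of each coset of $G_L$. Divide the resulting set into parts $\Omega_1,\dots,\Omega_J$ of equal measure. The *cells* $\Omega_t\oplus z$, for $z\in G_L$, form *family* $t$. All the cells together partition the cube. Our integrands are constant on cells, so each is given by vectors $y_1,\dots,y_J\in\mathbb R^{G_L}$. We will let $J\to\infty$ with everything else fixed.

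Let $\Pi_\ell$ be the orthogonal projection of $\mathbb R^{G_L}$ that averages over cosets of $G_\ell$. Under a probability measure $P$, let the $y_t$ be IID centered Gaussian vectors with covariance
$$\Sigma=\sum_{\ell<L}2^\ell a_\ell^2(\Pi_\ell-\Pi_{\ell+1}).$$
Then $\Pi_Ly_t=0$, so $\mu=0$ and $e_\ell=0$ for $\ell\ge L$. The diagonal entries of $\Pi_\ell$ equal $2^{-\ell}$. So for $\ell<L$ each coordinate of $\Pi_\ell y_t$ has variance
$$\tfrac12\sum_{i=\ell}^{L-1}a_i^2\in[a_\ell^2/2,\ a_\ell^2).$$

Each of $\int f^2$, $\int f^4$ and $e_0,\dots,e_{L-1}$ is an average of $J$ IID variables with all moments finite. Their means satisfy the inequalities defining $\mathcal C_\kappa(a)$ strictly, since a Gaussian variable has modified kurtosis 3. Markov's inequality for fourth moments gives $P[f\notin\mathcal C_\kappa(a)]=O(J^{-2})$.

Let $n_t\le2^L$ be the number of distinct cells of family $t$ that $\mathcal A$ visits. It follows that
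$$\mathbb E_P\sum_tn_t\le\bar N+o(1). \tag{15}$$

Now fix $j<L$, and put $\delta=a_j/2$ and $q=q_j=6\varepsilon/a_j\le1/2$. Under a second measure $Q$, generate the $y_t$ as before. Then, independently for each $t$, add $\delta$ to all coordinates of $y_t$ with probability $q$.

As $J\to\infty$, the moments of $f$ converge in $Q$-probability to those of a centered Gaussian variable plus $\delta$ times an independent Bernoulli variable. The Gaussian variance is at least $a_0^2/2\ge2\delta^2$, and a Bernoulli variable has fourth cumulant at most $1/4$. So the limiting modified kurtosis is less than 4. The limiting mean is $q\delta=3\varepsilon$.

Let $E$ be the event that $\mathcal A$ stops with $|\hat\mu|\le\varepsilon$. Since $\mathcal A$ is successful on $\mathcal C_\kappa$,
$$P(E)\ge1-\alpha-o(1),\qquad Q(E)\le\alpha+o(1). \tag{16}$$

*Step 2: The information needed.* Let $S\subseteq G_L$ with $|S|\le2^j$, and let $h$ be a vector supported on $S$. The Cauchy–Schwarz inequality on each coset of $G_{j+1}$ gives $|\Pi_{j+1}h|^2\le|h|^2/2$. Since $2^\ell a_\ell^2$ is nonincreasing,
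$$h^{\mathsf T}\Sigma h\ge2^ja_j^2\,h^{\mathsf T}(\Pi_0-\Pi_{j+1})h\ge2^{j-1}a_j^2|h|^2.$$
So the principal submatrix $\Sigma_S$ is invertible, and
$$\delta^2\,\mathbf 1^{\mathsf T}\Sigma_S^{-1}\mathbf 1\le|S|/2^j. \tag{17}$$

Let $S_t$ index the first $\min(n_t,2^j)$ cells visited in family $t$. The log likelihood ratio of their values, for a shift by $\delta$ against no shift, is $x_t=M_t-V_t/2$, where
$$M_t=\delta\,\mathbf 1^{\mathsf T}\Sigma_{S_t}^{-1}(y_t)_{S_t},\qquad V_t=\delta^2\,\mathbf 1^{\mathsf T}\Sigma_{S_t}^{-1}\mathbf 1.$$
Both are zero if $S_t$ is empty. By (17), $V_t\le w_{tj}:=\min(1,n_t/2^j)$.

The *record* of a run consists of the internal randomness and the values on the distinct cells visited, in order. Under $Q$, condition on the set $U$ of shifted families. On the event that $n_t\le2^j$ for all $t\in U$, the record has density $\prod_{t\in U}\exp(x_t)$ with respect to $P$. This is because the families are independent, and the rule for choosing the next cell is the same under both measures. Summing over $U$ shows that every event $F$ determined by the record satisfies
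$$Q(F)\ge\mathbb E_P[1_F\,\Xi],\qquad\Xi=\prod_t\Xi_t,\quad\Xi_t=1-q+q\exp(x_t)1\{n_t\le2^j\}.$$
Jensen's inequality gives $\mathbb E_P[-1_F\log\Xi]\ge P(F)\log(P(F)/Q(F))$. Add this for $F=E$ and for its complement. By (16) and $\alpha\le1/8$,
$$\sum_t\mathbb E_P[-\log\Xi_t]\ge P(E)\log\frac1{Q(E)}-\log2\ge\tfrac12\log(1/\alpha)-o(1). \tag{18}$$

*Step 3: The information obtained.* We claim that
$$\mathbb E_P[-\log\Xi_t]\le C_6\,\mathbb E_P\bigl[q^2w_{tj}+q\,w_{tj}^{3/2}\bigr]. \tag{19}$$
Define
$$\varphi(x)=-\log(1-q+q\mathrm e^x),\qquad\psi(x)=-qx-\tfrac12q(1-q)x^2+q|x|^3.$$
With $b=q\mathrm e^x/(1-q+q\mathrm e^x)$, we have $\varphi'=-b$, $\varphi''=-b(1-b)$ and $|\varphi'''|\le b\le q\mathrm e^{|x|}$. So Taylor's theorem gives $\varphi\le\psi$ for $|x|\le1$. For $|x|>1$, concavity gives $\varphi(x)\le-qx\le\psi(x)$. Moreover $\psi(x)\ge q(|x|^3-x^2/2-|x|)\ge-q$, and $-\log(1-q)\le2q$. Therefore
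$$-\log\Xi_t\le\psi(x_t)+3q\,1\{n_t>2^j\}\le\psi(x_t)+3q\,w_{tj}^{3/2}. \tag{20}$$

Reveal the distinct cells in the order visited, indexed by $s$. Under $P$, the value on each cell of $S_t$ is Gaussian given the past record. Let $\xi_s$ be its standardized innovation. The Cholesky factorization of $\Sigma_{S_t}$ in that order gives
$$M_t=\sum_s\nu_s\xi_s,\qquad V_t=\sum_s\nu_s^2.$$
Here $\nu_s$ is known before the $s$th value is seen, and $\nu_s=0$ at steps that add no cell to $S_t$. Thus $M_t$ is a sum of martingale differences, with $\mathbb E_PM_t=0$ and $\mathbb E_PM_t^2=\mathbb E_PV_t$. Since $\sum_s|\nu_s|^3\le V_t^{3/2}$, Theorem 2 gives $\mathbb E_P|M_t|^3\le C_7\,\mathbb E_PV_t^{3/2}$.

Because $V_t\le1$, we also have
$$x_t^2\ge M_t^2-|M_t|V_t,\qquad|M_t|V_t+|x_t|^3\le5\bigl(|M_t|^3+V_t^{3/2}\bigr).$$
Hence
$$\begin{aligned}\mathbb E_P\psi(x_t)&\le\tfrac12q\,\mathbb E_PV_t-\tfrac12q(1-q)\,\mathbb E_PV_t+5(C_7+1)q\,\mathbb E_PV_t^{3/2}\\&=\tfrac12q^2\,\mathbb E_PV_t+5(C_7+1)q\,\mathbb E_PV_t^{3/2}.\end{aligned}$$
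Together with (20) and $V_t\le w_{tj}$, this proves (19).

*Step 4: Summing over scales.* The measure $P$ does not depend on $j$. Combine (18) and (19), multiply by $2^j/q_j=2^ja_j/(6\varepsilon)$, and sum over $j<L$:
$$\frac{\log(1/\alpha)}{12\varepsilon}\sum_{j<L}2^ja_j-o(1)\le C_6\sum_t\mathbb E_P\sum_{j<L}\bigl(q_j2^jw_{tj}+2^jw_{tj}^{3/2}\bigr).$$
We have $2^jw_{tj}\le n_t$ and $\sum_{j<L}q_j\le\frac12(1-2^{-1/2})^{-1}<2$. Also
$$\sum_j2^jw_{tj}^{3/2}\le\sum_{2^j\le n_t}2^j+n_t^{3/2}\sum_{2^j>n_t}2^{-j/2}\le6n_t.$$
By (15), the right side of the summed inequality is at most $8C_6\bar N+o(1)$. Letting $J\to\infty$ proves (14). ∎

## 5 Examples

### 5.1 Scrambled Sobol' Sequences

Take a Sobol' sequence with nested uniform scrambling. Its variance is $o(1/n)$ for every square integrable $f$ (Owen 1998). So for any $A>0$ we have $e_\ell\le A2^{-\ell/2}$ from some level $\ell_0$ on. Then $N_*\le2^{\ell_0}\sigma/\varepsilon+4A^2/\varepsilon^2$, which gives the following.

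**Corollary 1.** *With scrambled Sobol' points, Algorithm 3 has expected cost $o(\varepsilon^{-2})$ as $\varepsilon\to0$, for every $f\in\mathcal C_\kappa$.*

Thus Algorithm 3 has the same guarantee as the algorithm of Hickernell et al. (2013), on the same class. Its cost is of smaller order on every member of the class with positive variance.

Known convergence rates transfer through (5). The indicator of a convex set has root mean squared error $O(n^{-1/2-1/(2d)})$ (He and Wang 2015). Smooth integrands have error $O(n^{-3/2}(\log n)^{(d-1)/2})$ (Owen 2008). The table gives the resulting exponents of $1/\varepsilon$ in the cost bounds. The entries for Jain et al. assume the best replicate size and ignore logarithms.

| Integrand | $\beta$ | IID | Jain et al., bounded $f$ | Algorithm 3, bounded $f$ | Algorithm 3, $f\in\mathcal C_\kappa$ |
|---|---|---|---|---|---|
| Convex set, $d=3$ | $2/3$ | $2$ | $7/4$ | $3/2$ | $3/2$ |
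| Convex set, $d=2$ | $3/4$ | $2$ | $5/3$ | $4/3$ | $4/3$ |
| Smooth, any $d$ | $3/2$ | $2$ | $4/3$ | $1$ | $4/3$ |

### 5.2 Asian Call Option Pricing

Hickernell et al. (2013) priced an Asian call option without knowing the kurtosis of its payoff. Condition (9) can be verified directly for this problem.

Let the stock follow a geometric Brownian motion with initial price $S_0$ and a nonnegative interest rate. Let $V>0$ be the squared volatility times the time to expiry. For either the arithmetic or the geometric mean option, the discounted payoff $Y$ lies between zero and a discounted weighted average of stock prices. Minkowski's inequality gives
$$\mathbb EY^p\le S_0^p\exp(p(p-1)V/2),\qquad p\ge1.$$
For $\varepsilon<4S_0$, put $\Lambda=\log(4S_0/\varepsilon)$ and take
$$c_0=0,\qquad r=S_0\exp\bigl(V/2+\sqrt{2V\Lambda}\bigr),\qquad p=1+\sqrt{2\Lambda/V}.$$
Then $\mathbb E(Y-r)_+\le r^{1-p}\,\mathbb EY^p\le S_0\exp(-\Lambda)=\varepsilon/4$.

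So Algorithm 3 prices the option with no unverified assumption. Its expected cost is at most $C_2\log(5/\alpha)(1+2r/\varepsilon+N_*)$. The term $r/\varepsilon$ is $\varepsilon^{-1-o(1)}$ and does not depend on the number of monitoring dates.

## 6 Discussion

The variance of an RQMC rule at one sample size says little about its variance at another. Hickernell et al. (2013) named this as an obstacle to guaranteed algorithms. Cancellation sampling needs no such extrapolation. Its validity uses only the distribution of individual points, and the joint distribution affects only the cost.

The lower bounds show how much RQMC accuracy can be certified. For errors of order $n^{-\beta}$, a guarantee costs only a constant factor when $\beta\le3/4$ under a kurtosis bound, and when $\beta<1$ under a range bound. Rates faster than $n^{-3/4}$ and $n^{-1}$, respectively, cannot be certified under these assumptions, even for very smooth integrands. Certifying them requires further knowledge, such as the conditions of Hickernell and Jiménez Rugama (2016).

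Two questions remain. The first concerns constants. Those of Theorem 3 are small, but the proof of Theorem 5 is wasteful. We have not tuned Algorithm 3 or tested either algorithm numerically.

The second concerns particular scramblings. Theorem 7 shows that $N_*$ cannot be reduced for shift designs, and hence not in a bound that covers all designs. Nested uniform scrambling has more independence than a random shift. It may allow a smaller cost when the errors decay irregularly, or a weaker dependence on $\alpha$.

## References

Arnow DM, Kalos MH, Lee MA, Schmidt KE (1982) Green's function Monte Carlo for few fermion problems. J Chem Phys 77:5562–5572

Bahadur RR, Savage LJ (1956) The nonexistence of certain statistical procedures in nonparametric problems. Ann Math Statist 27:1115–1122

Bakhvalov NS (1959) On the approximate calculation of multiple integrals. Vestnik Moskov Univ 4:3–18

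Boucheron S, Lugosi G, Massart P (2013) Concentration Inequalities. Oxford University Press

Gnewuch M, Kritzer P, Owen AB, Pan Z (2024) Computable error bounds for quasi-Monte Carlo using points with non-negative local discrepancy. Inf Inference 13:iaae021

Hall P, Heyde CC (1980) Martingale Limit Theory and Its Application. Academic Press

He Z, Wang X (2015) On the convergence rate of randomized quasi-Monte Carlo for discontinuous functions. SIAM J Numer Anal 53:2488–2503

Hickernell FJ, Jiang L, Liu Y, Owen AB (2013) Guaranteed conservative fixed width confidence intervals via Monte Carlo sampling. In: Monte Carlo and Quasi-Monte Carlo Methods 2012. Springer, pp 105–128. arXiv:1208.4318

Hickernell FJ, Jiménez Rugama LlA (2016) Reliable adaptive cubature using digital sequences. In: Monte Carlo and Quasi-Monte Carlo Methods 2014. Springer. arXiv:1410.8615

Jain A, Hickernell FJ, Owen AB, Sorokin AG (2025) Empirical Bernstein and betting confidence intervals for randomized quasi-Monte Carlo. arXiv:2504.18677

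Jiménez Rugama LlA, Hickernell FJ (2016) Adaptive multidimensional integration based on rank-1 lattices. In: Monte Carlo and Quasi-Monte Carlo Methods 2014. Springer. arXiv:1411.1966

Kahn H (1955) Use of Different Monte Carlo Sampling Techniques. RAND Corporation

Keane MS, O'Brien GL (1994) A Bernoulli factory. ACM Trans Model Comput Simul 4:213–219

Kunsch RJ, Novak E, Rudolf D (2019) Solvable integration problems and optimal sample size selection. J Complexity 53:40–67. arXiv:1805.08637

Kunsch RJ, Rudolf D (2019) Optimal confidence for Monte Carlo integration of smooth functions. Adv Comput Math 45:3095–3122. arXiv:1809.09890

Loh WL (2003) On the asymptotic distribution of scrambled net quadrature. Ann Statist 31:1282–1324

Maurer A (2003) A bound on the deviation probability for sums of non-negative random variables. J Inequal Pure Appl Math 4, Article 15

McLeish D (2011) A general method for debiasing a Monte Carlo estimator. Monte Carlo Methods Appl 17:301–315

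Nakayama MK, Tuffin B (2024) Sufficient conditions for central limit theorems and confidence intervals for randomized quasi-Monte Carlo methods. ACM Trans Model Comput Simul 34

Owen AB (1998) Scrambling Sobol' and Niederreiter–Xing points. J Complexity 14:466–489

Owen AB (2008) Local antithetic sampling with scrambled nets. Ann Statist 36:2319–2343

Owen AB (2025) Error estimation for quasi-Monte Carlo. arXiv:2501.00150

Pan Z (2025) Quasi-Monte Carlo confidence intervals using quantiles of randomized nets. arXiv:2504.19138

Rhee CH, Glynn PW (2015) Unbiased estimation with square root convergence for SDE models. Oper Res 63:1026–1043

Stein C (1945) A two-sample test for a linear hypothesis whose power is independent of the variance. Ann Math Statist 16:243–258
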